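\documentclass[oneside]{amsart}
\usepackage{enumerate,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\nset}{\omega_+}
\newcommand{\Cset}{2^\omega}
\newcommand{\Pset}{\omega^\omega}
\newcommand{\SEQ}{\mathbb{S}}
\newcommand{\Cube}{\mathbb{C}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\JJ}{\mathscr{J}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\geom}{\mathfrak{g}}
\newcommand{\harm}{\mathfrak{h}}
\newcommand{\closs}{\overline{s}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\subs}{\subseteq}
\newcommand{\rest}{{\restriction}}
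\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ldens}{\underline{\mathsf{dens}}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\cof}{\mathsf{cof}}
\newenvironment{enum}{\begin{enumerate}[\rm(i)]}{\end{enumerate}}
\newenvironment{cproof}{\noindent$\vdash$ }{\hfill$\dashv$\par\smallskip}

\begin{document}
\title{Kwela sets and $2$-adic Liouville numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $s$ be a sequence decreasing to zero. Zindulka, Nowakowski and
Villanueva-Segovia proved that the Cantor cube metrized by $s$ contains an
$s$-Kwela set, and used this to determine the additivity and cofinality of
ideals of dominated sets. We prove their theorem by a single count of integers
in residue classes: the $2$-adic Liouville numbers, together with the positive
integers, form an $s$-Kwela set for every $s$. The same idea yields Kwela sets on
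the line for all summable generalized harmonic sequences, which answers a
question of these authors.
\end{abstract}

\maketitle

\section{Introduction}
Following Appell~\cite{Appell}, a set of reals is called \emph{microscopic} if,
however small $\eps>0$ is, it can be covered by intervals of lengths
$\eps,\eps^2,\eps^3,\dots$. Kwela~\cite{Kwela} showed that the $\sigma$-ideal of
these sets has additivity $\omega_1$. To this end he built a microscopic set
that, for small $\eps$, cannot be covered if the lengths $\eps^n$ are available
only for $n$ in a set of lower density zero.

Replacing geometric sequences with arbitrary ones leads to the dominated sets
of~\cite{ZN}. Zindulka, Nowakowski and Villanueva-Segovia~\cite{ZNV} named the
corresponding analogues of Kwela's example \emph{Kwela sets}. Their core
existence theorem~\cite[Theorem 6.6]{ZNV} says that the Cantor cube $\Cube(2,s)$
has an $s$-Kwela subset whenever $s$ decreases to zero. Their calculation of
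additivity and cofinality rests on it, as does their example of a dominated set
that has no dominated product with an uncountable space. The purpose of this
paper is to give a short proof of that theorem.

The two earlier constructions, \cite[Lemma 2.2 and Theorem 3.1]{Kwela} and
\cite[6.3--6.6]{ZNV}, follow the same plan. A spacing lemma places a well spread
sequence of disjoint cones (or intervals) inside a given one. The integers are
split into infinitely many sets of positive density, these are arranged in a tree,
and the spacing lemma is applied at each node. In~\cite{ZNV} this is done in
$4^\omega$ and the outcome is then carried over to $\Cset$.

It turns out that the cones need not be disjoint and that the same centers can be
used at all stages. For the centers we take the natural numbers, viewed as
$2$-adic integers. They are evenly spread in every cone to begin with, so nothing
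has to be constructed, and the set is simply
\[
  L=\{x\in\mathbb Z_2:\forall k\geq1\ \exists n\geq1\ \ x\equiv n \pmod{2^{kn}}\}.
\]
This set is classical. Apart from the positive integers, its elements are the
$2$-adic Liouville numbers, which go back to Clark~\cite{Clark}, see
Schikhof~\cite[\S66]{Schikhof}. We have not seen it used in the present context.
From Kwela and~\cite{ZNV} we keep the idea of escaping a cover along a nested
sequence of cones, each found by comparing a geometric series and a density.
The spacing lemma, the partition, the tree and the change of alphabet are no
longer needed.

Section~\ref{sec:back} contains the definitions. The entire proof is in
Section~\ref{sec:core}, and it quotes no earlier result.

The remaining sections contain applications and complements.
In Section~\ref{sec:exist} we recover the existence theorems of~\cite{ZNV} for
other spaces. We also run our argument on the line and
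answer~\cite[Question 7.9]{ZNV}: there is an $\harm^q$-Kwela set in $\Rset$ for
every $q>1$. Section~\ref{sec:invar} deduces the values of additivity and
cofinality. It closes with a short proof of the solution, given in~\cite{ZNV}, of
Kwela's problem on covers of density zero.

\section{Background}\label{sec:back}
Our notation is that of~\cite{ZNV}. In particular, $\nset=\omega\setminus\{0\}$,
a natural number is the set of its predecessors, and
$\ldens I=\liminf_n\abs{I\cap n}/n$ is the lower density of $I\subs\omega$.
All metric spaces are nonempty and separable.

\subsection*{Dominated sets and Kwela sets}
We write $\SEQ$ for the set of real sequences $\seq{s_n:n\in\nset}$ that strictly
decrease to $0$. Examples are $\geom=\seq{2^{-n}}$ and
$\harm^q=\seq{(n+1)^{-q}}$, $q>0$. For $s\in\SEQ$ put
$s^{\times k}=\seq{s_{kn}:n\in\nset}$ and $\closs=\{s^{\times k}:k\in\nset\}$.

\begin{defn}[\cite{ZN,ZNV}]
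Let $E$ be a set in a metric space $X$ and $s\in\SEQ$.
\begin{itemize}
\item A sequence $\seq{E_i:i\in I}$, where $I\subs\nset$, is \emph{$s$-fine} if
$\diam E_i<s_i$ for each $i\in I$.
\item $E$ is \emph{$\closs$-dominated} if it has an $s^{\times k}$-fine cover for
every $k$. These sets form the family $\DD_X(\closs)$.
\item $E$ is \emph{$\closs$-infradominated} if for every $k$ it has an
$s^{\times k}$-fine cover $\seq{E_i:i\in I}$ with $\ldens I=0$.
\item An \emph{$s$-Kwela set} is an $\closs$-dominated set that fails to be
$\closs$-infradominated.
\end{itemize}
\end{defn}
The microscopic sets are the $\overline\geom$-dominated ones.

\subsection*{Cantor cubes}
For distinct $x,y\in\Cset$ let $\abs{x\wedge y}$ be the first coordinate where
they differ. The cube $\Cube(2,s)$ is $\Cset$ with the metric
$d(x,y)=s_{\abs{x\wedge y}}$, where $s_0>s_1$ is fixed arbitrarily.
The \emph{cone of length $m$} around $x$ is
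\[
  [x]_m=\{y\in\Cset:y\rest m=x\rest m\}.
\]
Its diameter is $s_m$, and every set of diameter less than $s_i$ lies in a cone of
length $i+1$. If two cones meet, then the one of smaller or equal length contains
the other.

\section{Kwela sets: core construction}\label{sec:core}
Identify each $n\in\omega$ with the sequence of its binary digits, the least
significant first, padded with zeros. Then $\omega\subs\Cset$, and the natural
numbers in a cone of length $m$ form one residue class modulo $2^m$. Hence
\begin{equation}\label{count}
  \begin{gathered}
  \text{of any $t$ consecutive natural numbers, a cone of length $m$}\\
  \text{contains between $2^{-m}t-1$ and $2^{-m}t+1$.}
  \end{gathered}
\end{equation}

\begin{thm}\label{main}
The set
\[
  L=\bigcap_{k\in\nset}\bigcup_{n\in\nset}[n]_{kn}
\]
is an $s$-Kwela set in $\Cube(2,s)$ for every $s\in\SEQ$. In fact, it has no
$s$-fine cover indexed by a set of lower density $0$.
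\end{thm}
\begin{proof}
The cones $[n]_{(k+1)n}$, $n\in\nset$, form an $s^{\times k}$-fine cover of $L$,
so $L$ is $\closs$-dominated.

Let $\ldens I=0$ and for each $i\in I$ let $C_i$ be a cone of length $i+1$.
We have to find a point of $L$ outside all $C_i$. Call a cone \emph{free} if it
is contained in no $C_i$.

\begin{claim}
For each $k\in\nset$, every free cone $C$ contains a free cone $[n]_{kn}$ with
$n\in\nset$.
\end{claim}
\begin{cproof}
Let $m$ be the length of $C$. Since $I$ omits some $i\geq m$,
\[
  \del=2^{-m}-\sum_{i\in I,\ i\geq m}2^{-i-1}>0.
\]
Suppose the Claim fails. Let $t\in\nset$ and consider any $n\in C$ with
$m<n\leq m+t$. The cone $[n]_{kn}$ lies in $C$, so it is not free and thus lies in
some $C_i$. Comparing lengths gives $i<kn\leq k(m+t)$. Also $i\geq m$, because
$C_i$ meets $C$ and does not contain it. Counting these $n$ by~\eqref{count}, we
get
\[
  2^{-m}t-1\leq\sum_{i\in I,\ m\leq i<k(m+t)}\bigl(2^{-i-1}t+1\bigr)
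  \leq(2^{-m}-\del)t+\abs{I\cap k(m+t)}.
\]
So $\abs{I\cap k(m+t)}\geq\del t-1$ for all $t$. Hence $\ldens I\geq\del/k>0$,
a contradiction.
\end{cproof}

The cone $\Cset$ is free, so the Claim yields free cones
$D_1\supseteq D_2\supseteq\cdots$ of the form $D_k=[n_k]_{kn_k}$. Their common
point $x$ belongs to $L$. If $x$ were in $C_i$, then $D_{i+1}$, whose length is at
least $i+1$, would lie in $C_i$ and would not be free.
\end{proof}

\section{Kwela sets: existence theorems}\label{sec:exist}
The applications need many Kwela sets that are \emph{separated}, i.e., any two of
them are at positive distance. As in~\cite[Section 7]{ZNV}, we get them by
embedding the cube. Call $f:\Cset\to X$ an \emph{$s$-embedding} if there is
$c\in\nset$ such that
\begin{equation}\label{emb}
  s_{c(l+1)}\leq d(f(x),f(y))\leq s_l
  \qquad\text{whenever $\abs{x\wedge y}=l$.}
\end{equation}

\begin{lem}\label{transfer}
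A space that admits an $s$-embedding has $\cont$ many separated $s$-Kwela subsets.
\end{lem}
\begin{proof}
Let $f$ satisfy~\eqref{emb}. It is $1$-Lipschitz on $\Cube(2,s)$, so $f(L)$ is
$\closs$-dominated. If $\diam E<s_{2ci}$, then $\diam f^{-1}(E)\leq s_{2i}<s_i$.
Thus $s^{\times2c}$-fine covers of $f(L)$ pull back to $s$-fine covers of $L$, and
$f(L)$ is an $s$-Kwela set by Theorem~\ref{main}.

For $z\in\Cset$ the map $f_z(x)=f(x(0),z(0),x(1),z(1),\dots)$
satisfies~\eqref{emb} with $2c$ in place of $c$. The ranges of these maps are
compact and pairwise disjoint, so the $s$-Kwela sets $f_z(L)$ are separated.
\end{proof}

Following~\cite{ZNV}, $s$ is \emph{doubling} if $s_{kn}\leq\frac12s_n$ for some $k$
and all $n\in\nset$, and \emph{subgeometric} if $s_{n+k}\leq\frac12s_n$ for some
$k$ and all $n\in\nset$. An \emph{onion space} is a complete space in which for
each point $w$ there is $\eps>0$ such that
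\begin{equation}\label{onion}
  \forall t\in(0,\eps]\ \exists z\quad \eps t<d(w,z)\leq t.
\end{equation}
The space $\Pset$ carries the metric $2^{-\abs{x\wedge y}}$.

\begin{thm}[{cf.~\cite[7.1, 7.2, 7.5]{ZNV}}]\label{spaces}
Let $s\in\SEQ$. In each of the following cases $X$ has $\cont$ many separated
$s$-Kwela subsets:
\begin{enum}
\item $X$ is $\Cube(2,s)$, $\ell^1$, $\ell^2$ or $c_0$,
\item $X=\Pset$ and $s$ is doubling,
\item $X$ is an onion space and $s$ is subgeometric.
\end{enum}
\end{thm}
\begin{proof}
In each case we exhibit an $s$-embedding.

(i) For the cube take the identity. Otherwise index the unit vectors by
$2^{<\omega}$ and let $f(x)=\sum_{j\in\omega}a_je_{x\rest(j+1)}$, where $a_j=s_j$
in $c_0$ and $2a_j^q=s_j^q-s_{j+1}^q$ in $\ell^q$. Then
$\norm{f(x)-f(y)}=s_{\abs{x\wedge y}}$.

(ii) Let $f(x)(j)\in\omega$ code the finite sequence
$x\rest\{l:s_l\geq2^{-j}\}$. If $\abs{x\wedge y}=l$, then $f(x)$ and $f(y)$ first
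differ at the least $j$ with $2^{-j}\leq s_l$, so
$\min(1,\frac12s_l)\leq d(f(x),f(y))\leq s_l$. As $s$ is doubling, \eqref{emb}
holds for large $c$.

(iii) We adapt the proof of~\cite[Proposition 7.4]{ZNV}. By the Baire Category
Theorem there is $\eps\in(0,1)$ such that the points satisfying~\eqref{onion} are
dense in a nonempty open set $U$. Let $\del=\eps/4$. Given $u\in U$ and
$0<t\leq\eps$, take such a point $w$ with $d(u,w)<\del t$ and apply~\eqref{onion}
to $t/2$. This gives $z$ with $\del t<d(u,z)<t$.

Fix $u_\emptyset\in U$. Choose $b$ so large that $s_{j+b}\leq\frac\del8s_j$ for
all $j\in\omega$, $s_b\leq\eps$ and $B(u_\emptyset,2s_b)\subs U$. Put
$t_l=s_{b(l+1)}$. Recursively, for $p\in2^l$ let $u_{p0}=u_p$ and pick $u_{p1}$
with $\del t_l<d(u_p,u_{p1})<t_l$. Since $\sum_{j\geq l}t_j\leq2t_l$, all these
points stay in $U$, and $f(x)=\lim_lu_{x\rest l}$ exists and is within $2t_l$ of
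$u_{x\rest l}$. If $\abs{x\wedge y}=l$, then
\[
  s_{2b(l+1)}\leq t_{l+1}\leq\del t_l-4t_{l+1}\leq d(f(x),f(y))\leq4t_l\leq s_l.
  \qedhere
\]
\end{proof}

\subsection*{Kwela sets in $\Rset$}
Theorem~\ref{spaces} applies to the line only for subgeometric sequences, and
\cite[Question 7.9]{ZNV} asks what happens for $\harm^q$, $q>1$. The idea of
Section~\ref{sec:core} settles this, with dyadic rationals as the centers.
Lebesgue measure is denoted by $\mu$.

\begin{thm}\label{line}
Let $s\in\SEQ$. Suppose that for every $\eps>0$ there is $M\in\nset$ such that
$\sum_{i\geq Mn}s_i\leq\eps ns_n$ for all $n\in\nset$. Then $\Rset$ contains an
$s$-Kwela set.
\end{thm}
\begin{proof}
List the dyadic rationals of $[0,1)$ as $x_1,x_2,\dots$ in order of nondecreasing
denominators. If $N$ is a power of $2$, then $x_1,\dots,x_N$ are the multiples of
$1/N$ in $[0,1)$. Let
\[
  U_k=\bigcup_{n\in\nset}(x_n,x_n+s_{kn}),\qquad K=\bigcap_{k\in\nset}U_k.
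\]
The intervals forming $U_{k+1}$ are an $s^{\times k}$-fine cover, so $K$ is
$\closs$-dominated.

The sequence $s$ is summable; fix $r$ with $\sum_{i\geq1}s_{ri}<1$. Let
$\seq{E_i:i\in I}$ be $s^{\times r}$-fine, with $\ldens I=0$. We may enlarge the
sets $E_i$ to open intervals. The compact set
$F=[0,1]\setminus\bigcup_{i\in I}E_i$ has positive measure, and we want
$K\cap F\neq\emptyset$. By the Baire Category Theorem in the support of
$\mu\rest F$, it is enough to show that $\mu(J\cap F\cap U_k)>0$ for each $k$ and
each open interval $J$ with $\del=\mu(J\cap F)>0$.

The hypothesis, used with $\eps=\del/(3k)$ and $n=kN$, gives $M'\in\nset$ such that
$\sum_{i\geq M'N}s_i\leq\frac\del3Ns_{kN}$ for all $N$. Let $N$ be a power of $2$.
The set
\[
  G=(J\cap[0,1])\setminus\bigcup\{E_i:i\in I\cap M'N\}
\]
has measure at least $\del$ and consists of at most $\abs{I\cap M'N}+1$ intervals.
So it contains at least $\del N-2\abs{I\cap M'N}-2$ of the disjoint intervals
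$(x_n,x_n+\frac1N)$, $n\leq N$. Since $\ldens I=0$, this number exceeds
$\del N/2$ for infinitely many powers $N$ of $2$. Since $s$ is decreasing and
summable, $Ns_N\to0$, so we may pick such an $N$ with $s_{kN}\leq\frac1N$. Each of
these intervals then contains $(x_n,x_n+s_{kn})\subs U_k$. Therefore
\[
  \mu(J\cap F\cap U_k)\geq\mu(G\cap U_k)-\sum_{i\geq M'N}s_i
  \geq\Bigl(\frac\del2-\frac\del3\Bigr)Ns_{kN}>0.\qedhere
\]
\end{proof}

\begin{coro}
For every $q>1$ there is an $\harm^q$-Kwela set in $\Rset$.
\end{coro}
\begin{proof}
For $s=\harm^q$ we have $\sum_{i\geq Mn}s_i\leq(Mn)^{1-q}/(q-1)$ and
$ns_n\geq2^{-q}n^{1-q}$.
\end{proof}

\section{Cardinal invariants}\label{sec:invar}
For an ideal, $\add$ is the least size of a subfamily whose union is not in the
ideal, and $\cof$ is the least size of a basis. The Lebesgue null ideal is
denoted by $\NN$.

\subsection*{Additivity and cofinality}
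The passage from Kwela sets to these invariants is due to
\cite[7.10, 8.1, 8.2]{ZNV}. We include it to complete the route from
Theorem~\ref{main}. We use the elementary fact that $\DD_X(\closs)$ is a
$\sigma$-ideal with a basis of $G_\del$-sets~\cite[Theorem 2.4]{ZN}.

\begin{coro}
In each case of Theorem~\ref{spaces}, $\add\DD_X(\closs)=\omega_1$ and
$\cof\DD_X(\closs)=\cont$. In particular, this holds for microscopic sets in
$\Rset$.
\end{coro}
\begin{proof}
Fix $\cont$ many separated $s$-Kwela sets. Both equalities follow once we show
that no $E\in\DD_X(\closs)$ contains uncountably many of them. Suppose $E$ does.
Then for uncountably many of these $K\subs E$ the same $k$ witnesses that $K$ is
not $\closs$-infradominated. Take an $s^{\times k}$-fine cover $\seq{E_n}$ of $E$.
The corresponding sets $I_K=\{n:E_n\cap K\neq\emptyset\}$ have positive lower
density, and by separation any two have finite intersection. For some $j$,
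infinitely many of them have lower density above $1/j$. The union of $j$ of these
has lower density above $1$, which is absurd.
\end{proof}

\subsection*{Kwela's problem}
For $S\subs\SEQ$ let $\JJ(S)$ consist of the sets $E\subs X$ that have, for each
$s\in S$, an $s$-fine cover indexed by a set of asymptotic density $0$. Define
$\JJ^\lambda(S)$ in the same way using $\lambda$-covers, in which every point of
$E$ is covered infinitely often. Kwela~\cite[4.7]{Kwela} asked whether Martin's
Axiom implies $\add\JJ(\overline\geom)=\cont$ on the line. The affirmative answer
is~\cite[Theorem 8.5]{ZNV}, which gives the lower bound $\add\NN$.

That theorem is stated for $\JJ(S)$ with arbitrary $S$, but in this generality it
has to be read with $\lambda$-covers. Indeed, $\JJ(\{\geom\})$ contains all
intervals shorter than $\frac12$ and does not contain $[0,2]$. The two readings
agree if $S$ is \emph{multiplicatively complete}, i.e., if for each $s\in S$ there
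is $s'\in S$ with $s'\leq s^{\times2}$. This includes Kwela's case
$S=\overline\geom$.

\begin{thm}[{cf.~\cite[Theorem 8.5]{ZNV}}]\label{problem}
Let $X$ be ultrametric or $\sigma$-totally bounded, and let $S\subs\SEQ$.
\begin{enum}
\item $\JJ^\lambda(S)$ is closed under unions of fewer than $\add\NN$ sets.
\item If $S$ is multiplicatively complete, then $\JJ(S)=\JJ^\lambda(S)$.
\end{enum}
\end{thm}

We use Bartoszy\'nski's theorem~\cite{Bart}, \cite[Section 2.3]{BJ} in this form:
\emph{given fewer than $\add\NN$ nonnegative summable functions on a countable
set, there is a summable function that majorizes each of them at all but finitely
many points.} We apply it as in the known proof that analytic P-ideals are Tukey
reducible to $\ell^1$, see Todor\v cevi\'c~\cite{Tod}.

Given $s\in\SEQ$, consider families $A$ of pairs $(D,n)$ with $D\subs X$,
$n\in\nset$ and $\diam D<s_n$. Put
\[
  \nu_A(N)=\abs{\{(D,n)\in A:n\leq N\}},\qquad
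  \norm A=\sup_{N\in\nset}\nu_A(N)/N.
\]
Note that $\norm\cdot$ is countably subadditive. Say that $A$ is \emph{sparse} if
$\nu_A$ is finite and $\nu_A(N)/N\to0$. Say that $A$ \emph{captures} $E$ if each
point of $E$ is in $D$ for infinitely many $(D,n)\in A$.

\begin{lem}\label{sparse}
$E\in\JJ^\lambda(\{s\})$ if and only if some sparse family captures $E$.
\end{lem}
\begin{proof}
A witnessing cover gives the sparse family $\{(E_n,n):n\in I\}$. Conversely, let
a sparse family capture $E\neq\emptyset$, and list it as $(D_j,n_j)$ with
$n_1\leq n_2\leq\cdots$. Sparseness gives $n_j/j\to\infty$, so
$c_j=\min_{i\geq j}\lfloor n_i/i\rfloor$ is nondecreasing and unbounded. Discard
the finitely many $j$ with $c_j=0$ and give $D_j$ the index $jc_j\leq n_j$. These
indices strictly increase and form a set of density $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{problem}]
Fix $s\in S$.

(i) Let $\mathcal B$ be the family of finite unions of balls with rational radii
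and centers in a fixed countable dense set. A set $D$ with $\diam D<s_n$ lies in
some $B\in\mathcal B$ with $\diam B<s_n$, provided $X$ is ultrametric (use one
ball) or $D$ is totally bounded (use finitely many small balls meeting $D$). If
$X$ is an increasing union of totally bounded sets $X_n$, then a $\lambda$-cover
$\seq{E_n}$ may be replaced by $\seq{E_n\cap X_n}$. So in both cases each member
of $\JJ^\lambda(S)$ is captured by a sparse subfamily of the countable set
$\Omega=\{(B,n)\in\mathcal B\times\nset:\diam B<s_n\}$.

Let $\kappa<\add\NN$ and let sparse families $A_\alpha\subs\Omega$ capture sets
$E_\alpha$, $\alpha<\kappa$. The tails $\{(B,n)\in A_\alpha:n\geq m\}$ have norms
tending to $0$. Cutting $A_\alpha$ at sufficiently distant values of $m$, we
partition it into a family $\mathcal P_\alpha$ of finite sets with
$\sum_{P\in\mathcal P_\alpha}\norm P<\infty$. Bartoszy\'nski's theorem gives a
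summable $h:[\Omega]^{<\omega}\to[0,\infty)$ such that, for each $\alpha$,
$\norm P\leq h(P)$ for all but finitely many $P\in\mathcal P_\alpha$. Let
\[
  A=\bigcup\{P\in[\Omega]^{<\omega}:\norm P\leq h(P)\}.
\]
Each $A_\alpha\setminus A$ is finite, so $A$ captures $\bigcup_\alpha E_\alpha$.
For every $\eps>0$, $A$ is the union of a finite set and a set of norm less than
$\eps$, so $A$ is sparse. Apply Lemma~\ref{sparse}.

(ii) Let $E\in\JJ(S)$. For each $j$ take an $s^{\times2^j}$-fine cover
$\seq{E^j_i:i\in I_j}$ of $E$ with $I_j$ of density $0$. The family
$A=\{(E^j_i,2^ji):j\in\omega,\ i\in I_j\}$ captures $E$, and
\[
  \frac{\nu_A(N)}N\leq\sum_{j\in\omega}\frac{\abs{I_j\cap[1,2^{-j}N]}}N.
\]
The $j$-th term is at most $2^{-j}$ and tends to $0$ as $N\to\infty$. So $A$ is
sparse, and Lemma~\ref{sparse} yields $\JJ(S)\subs\JJ^\lambda(S)$. The other
inclusion is trivial.
\end{proof}

\end{document}
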